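\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\BHH}{\mathbf{H}^3}
\newcommand{\SI}{S^2_{\infty}}
\newcommand{\PI}{\partial_{\infty}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Proper and Nonproper Least Area Planes in Hyperbolic $3$-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a least area plane in $\BHH$ tame if it meets every closed ball in compact components. We show that a tame plane is proper if its asymptotic boundary is a quasicircle, a rectifiable Jordan curve or, more generally, a Jordan curve with a dense set of H\"older points. Neither hypothesis can be dropped. There is a real analytic Jordan curve which bounds a nonproper area minimizing plane, and there is a Jordan curve containing a circular arc which bounds a nonproper tame least area plane. The examples disprove a conjecture of Coskunuzer, and show that his theorem for curves with one smooth point is false as stated.
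\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem for disks asks for a least area plane in $\BHH$ with a given Jordan curve $\Gamma\subset\SI$ as its asymptotic boundary. Anderson \cite{A2} and Gabai \cite{Ga2} approached it by taking limits of least area disks whose boundaries go to infinity. A priori, such a limit is only a lamination. It is now known that every Jordan curve bounds \emph{some} properly embedded least area plane \cite{So}, \cite{Co2}, \cite{HLS}.

Whether \emph{every} solution is proper is a different question. In $\BR^3$, all complete embedded minimal planes are proper by Colding and Minicozzi \cite{CM}. In $\BHH$, nonproper embedded minimal planes were constructed by Coskunuzer \cite{Co4}, following an idea of Freedman and He, and by Coskunuzer, Meeks and Tinaglia \cite{CMT}. The asymptotic boundaries of these examples are not Jordan curves. The main theorem of \cite{Co1} states that an embedded least area plane is proper if it is bounded by a Jordan curve with at least one $C^1$ point. The same paper conjectures that the $C^1$ point is unnecessary.

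In this paper we prove properness for large classes of curves which may have no smooth point, and we disprove the conjecture. We call a plane \emph{tame} if its intersection with each closed ball has compact components. Proper planes are tame. The tame least area planes are exactly the limits of embedded least area disks whose boundaries go to infinity (Lemma 2.3). A point of $\Gamma$ is a \emph{H\"older point} if it can be approached from both sides at an exponential rate in the quasihyperbolic metric (Definition 3.1). All $C^1$ points, and all points of a quasicircle, are H\"older points.

\medskip
\noindent\textbf{Theorem 3.3.} Let $\Gamma$ be a Jordan curve in $\SI$ whose H\"older points are dense in $\Gamma$. Then every tame least area plane $\Sigma$ with $\PI\Sigma\subset\Gamma$ is proper.
\medskip

So for quasicircles and for rectifiable curves, every leaf produced by the limiting construction is proper. The next result shows that tameness is needed even for the most regular curves.

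\medskip
\noindent\textbf{Theorem 5.4.} There are a real analytic Jordan curve $\Gamma\subset\SI$ and a complete embedded area minimizing plane $\Sigma$ with $\PI\Sigma=\Gamma$ which is not proper.
\medskip

The last result shows that density cannot be replaced by the existence of a smooth point, or even of a smooth arc.

\medskip
\noindent\textbf{Theorem 6.3.} There are a Jordan curve $\Gamma\subset\SI$ containing an arc of a round circle and a tame least area plane $\Sigma$ with $\PI\Sigma=\Gamma$ which is not proper.
\medskip

Each of the last two theorems contradicts the main theorem of \cite{Co1} as stated. The proof given there assumes tameness implicitly, and it contains a second unproved step; see Section 7. Theorem 3.3 is both a correction and an extension of that theorem.

Section 2 collects the basic tools. In Section 3 we prove Theorem 3.3. Section 4 contains the key lemma for both examples, a bridge principle for least area planes. The examples are constructed in Sections 5 and 6, and Section 7 has some concluding remarks.

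\section{Preliminaries}

\emph{Embedded} means injectively immersed, and subsets of a surface carry its intrinsic topology. All planes are complete and embedded. We write $|S|$ for area or mass, $B_r$ for the closed ball of radius $r$ about a base point $o$, and $N_r(X)$ for the closed $r$-neighborhood of $X$. The set of accumulation points of $X$ in $\SI$ is $\PI X$, and $CH$ denotes the convex hull. For standard facts on currents and sets of finite perimeter we refer to \cite{Si}.

\begin{defn}
A plane is a \emph{least area plane} if each compact subdisk has the least area among all disks with the same boundary. It is \emph{area minimizing} if each compact subsurface has the least mass among all integral currents with the same boundary. It is \emph{tame} if, for every closed ball $B$, each component of its intersection with $B$ is compact.
\end{defn}

An area minimizing plane is a least area plane, and a least area plane is stable.

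\begin{lem}
Let $S$ be a complete orientable stable minimal surface in $\BHH$. Then its second fundamental form is bounded by a universal constant, $S$ is unbounded, and $S\subset CH(\PI S)$.
\end{lem}

\begin{proof}
The curvature bound is in \cite{RST}; for incomplete surfaces it holds at any fixed distance from the boundary. Let $H$ be a closed half-space with $\PI H\cap\PI S=\emptyset$. Let $u$ be the hyperbolic sine of the signed distance to $\partial H$, positive in $H$. On $S$ we have $\Delta u=2u$, and $u$ is bounded above. The Omori--Yau maximum principle gives $u\le0$. Both remaining claims follow.
\end{proof}

In particular, sequences of such surfaces with convergent base points have smoothly convergent subsequences.

\begin{lem}
Let $D$ be an embedded least area disk, and let $V$ be a closed $3$-ball with piecewise smooth boundary which misses $\partial D$. Then each component of $D\cap V$ has area at most $\frac12|\partial V|$.
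\end{lem}

\begin{proof}
After enlarging $V$ slightly, $\partial V$ is smooth and transverse to $D$. The outer boundary curve of a component bounds a subdisk of $D$ containing that component. It also bounds two complementary disks in $\partial V$.
\end{proof}

\begin{lem}
A least area plane $\Sigma$ is tame if and only if there are embedded least area disks $D_k$, whose boundaries leave every compact set, such that each compact subdisk of $\Sigma$ is a smooth limit of subdisks of the $D_k$.
\end{lem}

\begin{proof}
Let $\Sigma$ be tame, and let $V$ be a compact convex set with piecewise smooth boundary transverse to $\Sigma$. Each component of $\Sigma\cap V$ is a disk, since by the convex hull property a subdisk of $\Sigma$ with boundary in $V$ lies in $V$. Taking $V=B_r$ for generic $r\to\infty$ gives the disks $D_k$.

Conversely, suppose that a component of $\Sigma\cap B_r$ is not compact. Its intrinsic $1$-neighborhood is connected and has infinite area. So $D_k\cap B_{r+2}$ has components of arbitrarily large area as $k\to\infty$, contrary to Lemma 2.2.
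\end{proof}

It follows that Lemma 2.2 also holds with a tame least area plane in place of $D$.

\begin{lem}
The intersection of two distinct proper least area planes has no compact component.
\end{lem}

\begin{proof}
By the local structure of intersections of minimal surfaces, a compact component would contain a simple closed curve. This curve bounds a least area disk in each plane. Exchanging the two disks and rounding off the resulting fold decreases area, as in \cite{MY}.
\end{proof}

\begin{thm}[\cite{So}; see also \cite{Co2}, \cite{HLS}]
Every smooth Jordan curve $\gamma\subset\SI$ is the asymptotic boundary of a proper least area plane.
\end{thm}

We say that such a plane \emph{spans} $\gamma$. By Lemma 2.4, planes spanning disjoint curves are disjoint.

Next we describe surfaces near a smooth part of their asymptotic boundary. We use the upper half-space model, with height $z$. Let $K\subset\BR^2$ be compact. Let $J\subset K$ be a compact arc or a closed curve, near which $K$ is a smooth curve without endpoints. Near $J$, let $x$ be arclength along this curve and $y$ the signed distance to it. For a small $z_1>0$, put
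$$W(z_0)=\{x\in J,\ |y|\le z_1,\ z_0\le z\le z_1\}.$$

\begin{lem}
There is a constant $C$ such that, for all sufficiently small $z_1$ and all $z_0\in(0,z_1)$, some neighborhood $O$ of $K$ has the following properties. On $CH(O)\cap W(z_0)$ we have $|y|\le Cz^2\le z/4$. If $S$ is as in Lemma 2.1 and $\PI S\subset O$, then $(x,y,z)\mapsto(x,z)$ is a covering map from $S\cap W(z_0)$, which may be empty, to $J\times[z_0,z_1]$.
\end{lem}

\begin{proof}
Open round disks of a fixed radius, tangent to the curve on either side, miss $K$. The half-spaces over slightly smaller disks miss $CH(O)$ if $O$ is small. This gives the bound on $|y|$, on a somewhat larger box as well. Thus, in the unit ball about a point of $S\cap W(z_0)$, the surface $S$ lies within hyperbolic distance $C'z_1$ of a vertical plane tangent to the curve. By the curvature bound, $S$ is almost parallel to that plane. So the projection is a local diffeomorphism with uniformly bounded local inverses. Since $S$ is complete, paths can be lifted.
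\end{proof}

We call the components of $S\cap W(z_0)$ \emph{sheets}. If $J$ is an arc, each sheet is a graph. If $\PI S\subset K$, we get a covering of $J\times(0,z_1]$. The constants $C$ and $z_1$ can be chosen uniformly for a smoothly convergent sequence of curves.

\begin{lem}
Let $J$ be an arc and $Q\subset\BHH$ a compact set. For all sufficiently small $z_0$, with $O$ as above, the following hold.
\begin{enumerate}
\item If $\Sigma$ is a proper least area plane with $\PI\Sigma\subset O$, then no two of its sheets are joined by a path in $\Sigma\cap(Q\cup W(z_0))$.
\item If $E$ minimizes perimeter and $\PI(\partial E)\subset O$, then $\partial E$ has at most one sheet.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $Q$ is a Euclidean box with a horizontal bottom face below height $z_1$, and that it contains the part of $W(z_0)$ above that face. Then
$$V=Q\cup\{x\in J,\ |y|\le z/2,\ z_0\le z\le z_1\}$$
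is a $3$-ball containing all the sheets. Let $\ell$ be the length of $J$. As $z_1$ is small, the coordinates distort areas by less than one percent. Up to this error, the two slanted faces of $V$ have area at most $\frac{\sqrt5}{2}\ell/z_0$ each, and its bottom face has area $\ell/z_0$. Hence
$$\tfrac12|\partial V|\le 1.65\,\ell/z_0+C_Q\log(1/z_0).$$
Two sheets have total area at least $1.98\,\ell(1/z_0-1/z_1)$, which is larger when $z_0$ is small. Now (1) follows from Lemma 2.2. For (2), comparison with $E\cup V$ and $E\setminus V$ gives $|\partial E\cap V|\le\frac12|\partial V|$.
\end{proof}

A plane spanning a smooth curve $\gamma$ therefore has exactly one sheet over each short arc of $\gamma$. In particular, it separates the two components of $\SI\setminus\gamma$.

\begin{defn}
Let $\{\gamma_t\}$ be a smooth foliation of an annulus in $\SI$ by circles, and let $P_t$ span $\gamma_t$. The curve $\gamma_t$ is \emph{rigid} if the closed regions between $P_{t-\epsilon}$ and $P_{t+\epsilon}$, for $\epsilon>0$, have intersection $P_t$.
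\end{defn}

Round circles are rigid, and a rigid curve is spanned by only one plane. The following is a form of the generic uniqueness argument of \cite{Co3}.

\begin{lem}
In any such foliation, all but countably many leaves are rigid.
\end{lem}

\begin{proof}
The planes $P_t$ are disjoint and nested. Put $u(p)=t$ if $p$ lies between $P_{t-\epsilon}$ and $P_{t+\epsilon}$ for all small $\epsilon>0$. This defines a continuous function on an open subset of $\BHH$, so $u$ has only countably many local extreme values. If $t$ is not one of them, each point of $u^{-1}(t)$ is a limit of points on both sides of $P_t$. Hence $u^{-1}(t)=P_t$.
\end{proof}

\section{Properness of Tame Planes}

In this section $\SI$ has the spherical metric seen from $o$, and $\rho$ is the radial projection from $o$ to $\SI$. The \emph{visual diameter} of a set is the diameter of its image under $\rho$. A half-space at distance $s>0$ from $o$ projects to a cap of radius at most $2e^{-s}$. Hence
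\begin{equation}\label{hull}
\dist(\rho(p),\Gamma)\le 2e^{-d(o,p)}\qquad\text{for } p\in CH(\Gamma),\ p\ne o.
\end{equation}

\begin{defn}
A point $\xi$ of a Jordan curve $\Gamma$ is a \emph{H\"older point} if each component of $\SI\setminus\Gamma$ contains a Lipschitz path $\sigma(u)$, $u\in[0,\infty)$, such that for some $a,C>0$,
$$|\sigma'(u)|\le\dist(\sigma(u),\Gamma)\qquad\text{and}\qquad\dist(\sigma(u),\xi)\le Ce^{-au}.$$
\end{defn}

Up to a linear change of $u$, this does not depend on $o$. Suppose that a parametrization of $\Gamma$ has a nonzero derivative at $\xi$. Then each side contains a sector with vertex $\xi$, and the axes of the sectors show that $\xi$ is a H\"older point. So H\"older points are dense in every rectifiable curve. If the Riemann maps onto both sides are H\"older continuous, Koebe's distortion theorem applied to the images of radii shows that all points are H\"older points. This is the case for quasicircles \cite{Po}.

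The idea of the proof is as follows. If $\Sigma$ is not proper, it leaves every large convex set along a curve which oscillates many times. We build a convex set with a few long fingers, whose boundary area grows only linearly with their length. Each oscillation forces $\Sigma$ to run along a finger, and this violates Lemma 2.2.

\begin{lem}
Let $\Sigma$ be a tame least area plane which is not proper. Then $o$ can be chosen so that for every $k$ there are $R>0$ and $q\in\Sigma\cap B_R$ with the following property. Let $V$ be a compact convex set with $B_R\subset\Int V$, whose boundary is piecewise smooth and transverse to $\Sigma$. Let $D$ be the component of $\Sigma\cap V$ containing $q$. Then $\partial D$ contains $k$ arcs with disjoint interiors, each of visual diameter $1/10$.
\end{lem}

\begin{proof}
Choose $q_n$ diverging in $\Sigma$ and converging in $\BHH$, and let $o$ be the limit. Fix $r\ge4$ with $\partial B_r$ transverse to $\Sigma$. The components $D_n$ of $\Sigma\cap B_r$ containing the $q_n$ are compact disks, so we may assume that they are distinct.

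Since $q_n\in CH(\partial D_n)$ and $q_n\to o$, the curve $\partial D_n$ has visual diameter at least $1$ for large $n$. Being connected, it contains points $y_n^1,y_n^2,y_n^3$ whose projections are at least $1/2$ apart. Passing to a subsequence, we may assume that $\rho(y_n^i)$ is within $1/20$ of a point $\xi_i$, where the $\xi_i$ are at least $1/2$ apart.

Take $q=q_1$. Choose $R>r$ such that $D_1,\dots,D_{k^3+1}$ lie in one component of $\Sigma\cap B_R$. They then lie in the interior of the disk $D$. Let $H_n^i$ be the half-space which meets $B_r$ only at $y_n^i$. By transversality, $D$ enters $\Int H_n^i$ at $y_n^i$. By the maximum principle, the component of $D\cap\Int H_n^i$ which it enters reaches $\partial D$. So there is an arc $a_n^i\subset D\cap H_n^i$ from $y_n^i$ to $\partial D$. It projects to within $1/20+2e^{-r}<1/10$ of $\xi_i$.

Cut $\partial D$ into consecutive arcs of visual diameter $1/10$, the last one possibly smaller. Suppose that there are at most $k$ of them. Then there are $n\ne m$ such that, for each $i$, the arcs $a_n^i$ and $a_m^i$ end on the same arc $J_i$. The connected sets $A_i=a_n^i\cup a_m^i\cup J_i$ project to within $1/5$ of $\xi_i$, so they are disjoint.

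Cap off $D$ with a disk $D_0$ to obtain a sphere. The disks $D_0,D_n,D_m$ have disjoint interiors which miss the $A_i$, and each of their boundaries meets each $A_i$. This exhibits $K_{3,3}$ as a minor of a planar graph, which is impossible. So there are at least $k+1$ arcs.
\end{proof}

\begin{lem}
Suppose that the H\"older points are dense in $\Gamma$, and fix $o$. There are constants $R_0$ and $C_0$ such that for each $t\ge1$ there is a compact union $X_t$ of geodesic segments starting at $o$ with these properties:
\begin{enumerate}
\item Every path in $CH(\Gamma)\cap(B_t\setminus\Int B_{R_0})$ of visual diameter at least $1/10$ meets $X_t$.
\item $\vol N_5(X_t)\le C_0t$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Schoenflies theorem, a homeomorphism of $\SI$ takes $\Gamma$ to the equator. Pull back longitude and latitude by it, and fix a small $\epsilon>0$. Choose finitely many H\"older points $\xi_j$, one in each interval of longitudes of length $\epsilon$. Shorten their paths $\sigma_j^\pm$ so that these stay within longitude $\epsilon$ of $\xi_j$. Each path $\sigma_j^+\cup\{\xi_j\}\cup\sigma_j^-$ crosses every sufficiently thin band about $\Gamma$ from top to bottom. So a path in such a band which misses all of them has longitudes in an interval of length $4\epsilon$. If $\epsilon$ is small, its diameter is less than $1/10$. By \eqref{hull}, if $R_0$ is large, the projection of any path as in (1) meets some $\sigma_j^+\cup\{\xi_j\}\cup\sigma_j^-$.

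Let $\sigma$ be one of the paths $\sigma_j^\pm$. Put $\delta(u)=\dist(\sigma(u),\Gamma)$ and $h(u)=\log(2\pi/\delta(u))$, so that $|h'|\le1$. Let $c(u)$ be the point at distance $\min(h(u),t)$ from $o$ on the ray to $\sigma(u)$. Let $X_t$ be the closure of the union of all segments $[o,c(u)]$, over all the paths $\sigma$. Then (1) follows from \eqref{hull}.

We have $|c'|\le1+\delta\sinh h\le1+\pi$. Once $Ce^{-au}\le e^{-t}$, we have $h\ge t$ and $|c'|\le Ce^{t-au}$. Hence $c$, preceded by the segment $[o,c(0)]$, has length at most $C_1t$, with $C_1$ independent of $t$. Choose points $w_0=o,w_1,\dots,w_m$ along this path, spaced at most $1$ apart, with $m\le C_1t+1$. The cone over the path lies within distance $1$ of $\bigcup[o,w_i]$.

Put $r_i=d(o,w_i)$. For an integer $n$ with $1\le n\le r_i$, let $w_i^n$ be the point of $[o,w_i]$ at distance $n$ from $o$. When both points are defined, $d(w_i^n,w_{i+1}^n)\le C_2e^{n-r_i}$. Moreover, each maximal run of indices with $r_i\ge n$ begins at an index with $r_i<n+1$. So for fixed $n$ the points $w_i^n$ are covered by at most $C_3\sum_{r_i\ge n}e^{n-r_i}$ unit balls. Summing over $n$ gives at most $2C_3m$ balls. This proves (2).
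\end{proof}

\begin{thm}
Let $\Gamma$ be a Jordan curve in $\SI$ whose H\"older points are dense in $\Gamma$. Then every tame least area plane $\Sigma$ with $\PI\Sigma\subset\Gamma$ is proper.
\end{thm}

\begin{proof}
Suppose not. Take $o$ from Lemma 3.1, and then $R_0$ and $C_0$ from Lemma 3.2. Fix an integer $k>C_0$, and take $R$ and $q$ from Lemma 3.1. Increase $R$ so that $R\ge R_0$ and unit balls centered outside $\Int B_R$ have visual diameter less than $1/10$.

For $t>R$ put $X=X_t\cup B_R$. This set is star-shaped about $o$, and so is $N_1(X)$. Geodesic triangles are $1$-thin, and each point of $CH(X)$ lies on a segment joining two segments with ends in $X$. Hence $CH(X)\subset N_2(X)$. Choose a smooth compact convex set $V$, with $\partial V$ transverse to $\Sigma$, such that $N_1(X)\subset V\subset N_4(X)$. The outer parallel surfaces of $V$ have larger area than $\partial V$. Therefore
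$$|\partial V|\le\vol N_5(X)\le\vol B_{R+5}+C_0t.$$

Let $\Sigma_V$ be the component of $\Sigma\cap V$ containing $q$. For almost every $s\in(R,t)$, Lemma 3.1 applies to $V\cap B_s$. It gives $k$ arcs in $\Sigma_V\cap\partial(V\cap B_s)$. Since $\Sigma\subset CH(\Gamma)$, each arc contains a point $p\in X_t$. The open unit ball about $p$ lies in $\Int V$, so inside this ball the arc lies on $\partial B_s$. The arc must leave the ball, because its visual diameter is $1/10$. Thus $\Sigma_V\cap\partial B_s$ has length at least $k$. The coarea formula and Lemma 2.2 give
$$k(t-R)\le|\Sigma_V|\le\vol B_{R+5}+C_0t.$$
This is false for large $t$.
\end{proof}

\begin{cor}
Let $\Gamma$ be a quasicircle, a rectifiable Jordan curve, or a Jordan curve with a dense set of $C^1$ points. Suppose that embedded least area disks, whose boundaries leave every compact set, converge to a lamination by least area planes as in \cite{Ga2}, with asymptotic boundary in $\Gamma$. Then every leaf is proper.
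\end{cor}

\begin{proof}
The leaves are tame by Lemma 2.3.
\end{proof}

\section{Key Lemma}

Here we show that a thin finger or bridge at infinity has almost no effect on least area planes in a given compact set. Mart\'{\i}n and White \cite{MW} proved a bridge principle at infinity for area minimizing surfaces. We need one which applies even when the union of the two planes is not area minimizing.

Let $\gamma_1,\gamma_2$ be disjoint rigid curves, spanned by $P_1,P_2$. Consider one of the following sets.
\begin{enumerate}
\item[(a)] $K=\gamma_1$.
\item[(b)] $K=\gamma_1\cup\alpha$, where $\alpha$ is a smooth arc meeting $\gamma_1$ only at one endpoint. We call the other endpoint the \emph{tip}.
\item[(c)] $K=\gamma_1\cup\alpha\cup\gamma_2$, where $\alpha$ is a smooth arc from $\gamma_1$ to $\gamma_2$ whose interior misses both.
\end{enumerate}
Put $P=P_1$ in cases (a) and (b), and $P=P_1\cup P_2$ in case (c). Let $\Omega$ be a component of $\SI\setminus K$; in cases (b) and (c), take the one on both sides of $\alpha$. It is an open disk.

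\medskip
\noindent\textbf{Key Lemma.} Let $\Omega_k$ be smoothly bounded disks with closure in $\Omega$, such that each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$. Let $\Sigma_k$ span $\partial\Omega_k$. Then the set $Z\subset\BHH$ of accumulation points of the sequence $\Sigma_k$ is $P$. Moreover, every compact disk in $P$ is a smooth limit of disks in $\Sigma_k$.

\begin{proof}
\textbf{Outline:} If $\Sigma_k$ had one sheet over $\alpha$, it would have two, joined inside a fixed compact set. Lemma 2.7 forbids this. So the limit does not see $\alpha$, and rigidity identifies it.

\medskip
\noindent\textbf{Step 1:} \emph{No interior point $\xi$ of $\alpha$ lies in $\PI Z$.}

The curves $\partial\Omega_k$ eventually lie in any neighborhood of $K$. Place $\infty$ outside $K$, and apply Lemma 2.6 to a short arc $J\subset\alpha$ about $\xi=\{x=y=0\}$. Since $\Omega$ is connected, there is a smooth Jordan curve $c\subset\BR^2$ which meets $K$ only at $\xi$ and contains the segment $\{x=0,\ |y|\le z_1\}$. Put $\Pi=c\times(0,\infty)$. By the convex hull property, there is a compact set $Q\subset\BHH$ such that, for all large $k$,
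$$\Sigma_k\cap\Pi\subset Q\cup\{x=0,\ |y|\le z_1,\ z\le z_1\}.$$
This remains true under small perturbations of $c$, so for each $k$ we may assume that $\Pi$ is transverse to $\Sigma_k$.

Let $z_0$ be below $Q$ and small enough for Lemma 2.7, and let $k$ be large. Suppose that $\Sigma_k$ has a sheet. Each sheet contains exactly one point of $\Pi\cap\{z=z_0\}$, and these are the only points of $\Sigma_k$ there. Since $\Sigma_k$ is proper, the component of $\Sigma_k\cap\Pi\cap\{z\ge z_0\}$ starting at such a point is a compact arc. It ends on a second sheet, and it lies in $Q\cup W(z_0)$. This contradicts Lemma 2.7. So $\Sigma_k$ misses $W(z_0)$ for large $k$. As $z_0$ can be arbitrarily small, $Z$ misses a neighborhood of $\xi$.

\medskip
\noindent\textbf{Step 2:} $Z\subset P$.

Let $p\notin P$. By rigidity, each $P_i\subset P$ lies in a closed slab which misses $p$ and is bounded by planes spanning nearby curves on the two sides of $\gamma_i$. In case (c) we take the two slabs to be disjoint. In case (b), choose also a small half-space about the tip which misses $p$ and the slab. Let $X$ be the complement of the interiors of these sets. Then $p\in\Int X$, and $\partial X$ consists of finitely many proper least area planes.

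We have $\PI Z\subset K$, so Step 1 shows that $Z\cap X$ is compact. Choose a ball $B$ which contains $p$ and $Z\cap X$ in its interior and meets each plane of $\partial X$. For large $k$, the plane $\Sigma_k$ misses $X\cap\partial B$. By Lemma 2.4, it then misses $\partial X\cap B$. So $\Sigma_k\cap X\cap B$ is compact and open in $\Sigma_k$, and hence empty. Therefore $p\notin Z$.

\medskip
\noindent\textbf{Step 3:} \emph{Convergence.}

Let $p\in P_i\subset P$. Take a proper line which meets $P$ only at $p$, and runs from a point of $\Omega$ to a point of the disk on the other side of $\gamma_i$. For large $k$, the plane $\Sigma_k$ separates the ends of this line. It meets the line in a fixed compact set, by the convex hull property. By Step 2, the intersection points converge to $p$. Any smooth limit of the $\Sigma_k$ based at these points is complete and lies in $P_i$. So it covers the plane $P_i$, and therefore equals it.
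\end{proof}

\section{A Nonproper Plane Bounded by an Analytic Curve}

We first find a curve bounding two nested area minimizing surfaces of different topology. We then fill the region between them with a maximal minimizing lamination. The gaps of this lamination have no first homology, and this forces a new leaf to be a plane.

Finding new minimizers inside gaps is the theme of Bangert's heteroclinic solutions \cite{Ba}; see also \cite{CGN}. Continuing until no homology remains is modeled on Gabai's sutured hierarchies \cite{Ga1}. In the example of \cite{CMT}, too, a plane spirals between two minimal surfaces.

Let $\Gamma$ be a smooth Jordan curve with complementary disks $\Omega^\pm$. A \emph{solution} for $\Gamma$ is a closed set $E\subset\BHH$ which minimizes perimeter under compact perturbations, contains a neighborhood of $\Omega^-$, and misses a neighborhood of $\Omega^+$. We use the following standard facts; see \cite{A1} and \cite[Section 3]{MW}. Solutions exist, and their boundaries are smooth and properly embedded. If $\overline{\Omega^-_1}\subset\Omega^-_2$, each solution for $\Gamma_1$ is contained in each solution for $\Gamma_2$.

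Place $\infty$ outside $\Gamma$, and apply Lemma 2.6 with $J=K=\Gamma$. The part of $CH(\Gamma)$ with $z\ge z_1$ is compact, and the rest lies in $\{|y|\le Cz^2\}$. By Lemma 2.7, $\partial E\cap\{z\le z_1\}$ is a single graph over $\Gamma\times(0,z_1]$. In particular $\partial E$ is connected. We call $E$ \emph{planar} if $\partial E$ is a plane.

\begin{lem}
Let $\Gamma_k\to\Gamma$ smoothly, and let $E_k$ be solutions for $\Gamma_k$. Then a subsequence converges to a solution $E$ for $\Gamma$, and along it $\partial E_k$ is eventually diffeomorphic to $\partial E$.
\end{lem}

\begin{proof}
Boundaries of perimeter minimizers subconverge smoothly, with multiplicity one, on compact sets. The limit is a solution by the convex hull property. The height $z_1$ is uniform, and below it all the surfaces are annuli.
\end{proof}

\begin{lem}
There are a real analytic Jordan curve $\Gamma$ and solutions $E_1\subset E_2$ for $\Gamma$ such that $E_1$ is planar, $E_2$ is not, and $E_1$ is the only planar solution $E$ with $E_1\subset E\subset E_2$.
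\end{lem}

\begin{proof}
Take geodesic planes $P_1,P_2$ with disjoint boundary circles, at a very small distance from each other. As in \cite{Ha}, the slab between them does not minimize perimeter: drilling a hole of radius $1$ replaces two disks by a short cylinder. Join the circles by an arc, and let $\Omega$ be as in case (c) of the Key Lemma. Let $\varphi$ be a Riemann map onto $\Omega$. For $0<s<1$ put $\Omega^-_s=\varphi(\{|\zeta|<s\})$ and $\Gamma_s=\partial\Omega_s^-$.

As $s\to0$, the curves $\Gamma_s$ converge smoothly, after dilation, to a round circle. By Lemma 5.1, all solutions are planar for small $s$. Suppose that there were planar solutions for a sequence $s_k\to1$. By the Key Lemma they would converge to the slab, which would then minimize perimeter. So
$$s_*=\inf\{s:\Gamma_s\text{ has a nonplanar solution}\}$$
lies in $(0,1)$.

By Lemma 5.1, $\Gamma=\Gamma_{s_*}$ has a nonplanar solution $E_2$. Letting $s$ increase to $s_*$ gives a planar solution contained in $E_2$. The set of such solutions is compact by Lemma 5.1. Let $E_1$ maximize over this set the integral of a fixed positive integrable function.
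\end{proof}

Let $L_i=\partial E_i$, oriented by the outward normal. These surfaces are disjoint by the maximum principle. Let $Y\subset CH(\Gamma)$ be the closed region between them.

For a compactly supported integral $1$-cycle $b$, let $A(b)$ be the least mass of an integral current with boundary $b$. This function is subadditive, and
\begin{equation}\label{hom}
A(jb)=jA(b)\qquad(j=1,2,\dots).
\end{equation}
This is a known feature of codimension one. Indeed, if $\partial T=b$ and $\partial T'=jb$, then $T'=jT+\partial u$ for an integer valued function $u$ of bounded variation. The $j$ currents $T+\partial\lfloor(u+i)/j\rfloor$, $0\le i<j$, have boundary $b$, and they add up to $T'$ without cancellation.

A \emph{piece} of an oriented surface is a compact embedded subsurface with piecewise smooth boundary. A family of oriented surfaces is \emph{jointly minimizing} if
$$\sum|S_i|=A\Big(\sum\partial S_i\Big)$$
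for all finite collections of pieces $S_i$ of its members, repetitions allowed. The members of such a family are stable. By the regularity of minimizing currents, two small pieces which meet at an interior point coincide near it, with the same orientation. So we may regard the members as embedded, and complete connected members as pairwise disjoint.

The family $\{L_1,L_2\}$ is jointly minimizing, by the coarea formula for the functions $j_1\chi_{E_1}+j_2\chi_{E_2}$. By Zorn's lemma, it lies in a maximal jointly minimizing family $\FF$ of complete connected oriented surfaces in $Y$. Any smooth limit of members of $\FF$ can be added to $\FF$, and so belongs to it. Hence the union $\LL$ of the members is closed. It is an oriented lamination whose leaves have uniformly bounded curvature. A \emph{gap} is a component of $Y\setminus\LL$.

\begin{lem}
Every gap $U$ has $H_1(U;\BQ)=0$.
\end{lem}

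\begin{proof}
Suppose that a smooth loop $\lambda\subset U$ is nonzero in $H_1(U;\BQ)$. We construct a new leaf through a point of $\lambda$.

\medskip
\noindent\textbf{Step 1:} \emph{A surface which is jointly minimizing with $\FF$.}

Exhaust $U$ by compact submanifolds $K_k$ containing $\lambda$ in their interiors. By Alexander duality, there is a smooth integral $1$-cycle $\mu_k$ in $\BHH\setminus K_k$ which has nonzero linking number with $\lambda$. Let $\mathcal P$ be the set of finite sums of pieces of leaves. For $P\in\mathcal P$ put
$$m_k(P)=A(\mu_k+\partial P)-|P|.$$
Since $|P|=A(\partial P)$, we have $m_k\ge-A(\mu_k)$. Choose $P_k$ with $m_k(P_k)\le\inf m_k+1/k$. Let $T_k$ be a minimizing current with boundary $\mu_k+\partial P_k$. For each $P\in\mathcal P$, the inequality $m_k(P_k)\le m_k(P_k+P)+1/k$ reads
$$|T_k|+|P|\le A(\partial T_k+\partial P)+1/k.$$

In $\Int K_k$, the support of $T_k$ is a smooth oriented stable minimal surface $M_k$. Let $S_1,\dots,S_j$ be pieces of $M_k$. Multiply the last inequality by $j$ and use \eqref{hom}. Then split off the currents $T_k-S_i$ and $(j-1)P$ by subadditivity. We obtain
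\begin{equation}\label{almost}
\sum|S_i|+|P|\le A\Big(\sum\partial S_i+\partial P\Big)+j/k.
\end{equation}

Since $P_k$ misses $\lambda$, the cycle $\partial T_k$ links $\lambda$. So there are points $p_k\in M_k\cap\lambda$. By the curvature estimate, a subsequence of $(M_k,p_k)$ converges to a connected oriented minimal surface $S$ immersed in $U$. Every divergent path of finite length in $S$ converges in $\BHH$ to a point of $\partial U$. By \eqref{almost}, the family consisting of $\FF$ and all smooth limits of pieces of the $M_k$ is jointly minimizing.

\medskip
\noindent\textbf{Step 2:} \emph{$S$ is complete.}

Otherwise, a path $g$ in $S$ converges to a point $q\in\partial U$. There is then a small ball $B$ about $q$, divided by a disk $R\ni q$ of a leaf into open halves $B^\pm$, such that $B^+\subset U$ and $B^+$ contains a tail of $g$.

Exhaust $B^+$ by open topological balls $B_k^+\subset\Int K_k$. In $B_k^+$, the cycle $T_k$ is a sum, without cancellation, of boundaries of perimeter minimizing sets. Longer and longer initial parts of the tail of $g$ are approximated by paths in $M_k$. Each of these paths lies in one such boundary $\partial F_k$. A subsequence of the $F_k$ converges to a set $F\subset B^+$ which minimizes perimeter in $B^+$. Its boundary $S'=\partial F\cap B^+$ contains the tail of $g$, and it is a smooth limit of parts of the $M_k$.

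Comparison with domains exhausting $B^+$ shows that $S'$ has finite area. So $S'+R$ is a limit in mass of sums of pieces of a jointly minimizing family. Consequently its mass cannot be decreased by adding a cycle, and the same is true of its restriction to any Borel set.

If the normal of $R$ points into $B^+$, put $F'=F\cup B^-$. Otherwise put $F'=F$. In both cases, the oriented boundary of $F'$ in $B$ consists of $S'$ and a Borel subset of $R$, with their given orientations. Hence $F'$ minimizes perimeter in $B$, and $\partial F'$ is a smooth minimal surface. It lies on one side of $R$ and contains $q$. By the maximum principle it coincides with $R$ near $q$. This is impossible, since it contains the tail of $g$.

\medskip
Thus $S$ is complete and can be added to $\FF$, contrary to maximality.
\end{proof}

\begin{thm}
There are a real analytic Jordan curve $\Gamma\subset\SI$ and a complete embedded area minimizing plane $\Sigma$ with $\PI\Sigma=\Gamma$ which is not proper.
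\end{thm}

\begin{proof}
Take $\Gamma$ and $\LL$ as above. Each leaf is area minimizing. It is unbounded and lies in $CH(\Gamma)$, so its part in $\{z\le z_1\}$ covers $\Gamma\times(0,z_1]$. Hence its asymptotic boundary is $\Gamma$.

No leaf other than $L_1$ is a proper plane. Indeed, such a leaf would separate $\Omega^-$ from $\Omega^+$, and so would bound a planar solution strictly between $E_1$ and $E_2$. It therefore suffices to find a leaf other than $L_1$ which is a plane.

\medskip
\noindent\textbf{Step 1:} \emph{$L_1$ lies on the boundary of a gap.}

Otherwise, other leaves converge smoothly to $L_1$. One of them then contains a disk close to the disk $L_1\cap\{z\ge z_1\}$, whose boundary lies at height $z_1$ and projects bijectively to $\Gamma\times\{z_1\}$. The sheet attached to this boundary is a one-sheeted cover of $\Gamma\times(0,z_1]$. So this leaf is a proper plane, which is impossible.

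Let $U$ be the gap adjacent to $L_1$, and let $\widehat U$ be its completion in the path metric. It is an orientable $3$-manifold, and each of its boundary components is a leaf together with a choice of side. Exactly one boundary component corresponds to $L_1$.

\medskip
\noindent\textbf{Step 2:} \emph{$\widehat U$ is a product outside a compact set.}

The argument is the usual one for complementary regions of laminations; compare \cite{Di}. Since $|y|\le Cz^2$ on $CH(\Gamma)$ near infinity, for each $c>0$ the points of $U$ at distance at least $c$ from $\LL$ form a compact set. Let $p$ tend to infinity in $\widehat U$. By this fact and the curvature bound, near $p$ the region $U$ lies between two disks of leaves whose distance tends to zero. Their normals point the same way, because two nearby disks with opposite orientations are not jointly minimizing.

Let $\partial_+\widehat U$ be the part of the boundary where the normal points into $U$. For $p\in\partial_+\widehat U$, let $w(p)\in(0,\infty]$ be the length of the normal geodesic from $p$ up to its next point on $\LL$. Where $w$ is small, it is smooth, and these geodesics are disjoint and end on $\partial\widehat U\setminus\partial_+\widehat U$. Take a small regular value $\epsilon$ of $w$, and put $F=\{w\le\epsilon\}$. The geodesics starting on $F$ fill a product, and by the previous paragraph
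$$\widehat U=K\cup(F\times[0,1]),\qquad K\cap(F\times[0,1])=\partial F\times[0,1],$$
where $K$ is compact and nonempty.

\medskip
\noindent\textbf{Step 3:} \emph{$\partial\widehat U$ contains two planes.}

Since $\partial F$ is compact and $\widehat U$ is connected, $F$ has finitely many components. By Lemma 5.3 and the Mayer--Vietoris sequence, $H_1(F;\BQ)$ is finite dimensional. So $F$ has finite topology. After moving a compact part of the product into $K$, we may assume that $F$ is a finite union of half-open annuli. It is nonempty, because $\widehat U$ is not compact.

Now $K$ is a deformation retract of $\widehat U$, so $H_1(K;\BQ)=0$. Hence $\partial K$ is a union of spheres. One of these spheres contains some of the disjoint annuli of $\partial F\times[0,1]$. Their complement in that sphere has at least two components which are disks. Each such disk, together with the half-open annulus of $F\times\{0,1\}$ attached to it, is a component of $\partial\widehat U$ and is a plane. At most one of these two planes is $L_1$. The other is the required leaf $\Sigma$.
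\end{proof}

By Theorem 3.3, this plane is not tame.

\section{A Tame Nonproper Plane}

As in the construction of Freedman and He (see \cite{Ga2}, \cite{Co4}), we connect more and more planes by thin bridges. Between these steps we push in thin fingers, in the manner of Osgood's curve \cite{Os}. The fingers force the limit set to be a Jordan curve.

Use longitude and latitude on $\SI$, and fix a small closed coordinate square $\Delta$ centered on the equator. Segments and polygons refer to these coordinates.

A \emph{chain} is a finite sequence of closed polygonal disks in $\Delta$, called \emph{cells}, with the following properties. Consecutive cells meet in an arc, called a \emph{door}, and other pairs of cells are disjoint. The union $Q$ of the cells meets $\partial\Delta$ in just two segments, the \emph{end doors}. One of these lies in the first cell and on the left side of $\Delta$, and the other in the last cell and on the right side. All doors are disjoint. We write $Q^\circ$ for the interior of $Q$ relative to $\Delta$.

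The initial chain $Q_0$ is a single rectangle about the equator. Let $\gamma_0$ be the equator, and let $c_0\subset\Int Q_0$ be a round circle disjoint from it. Fix an open ball $B\subset\BHH$ which meets the plane spanning $c_0$.

For a relatively open set $O\subset\Delta$, a pair $(\gamma,c)$ of disjoint rigid curves is \emph{admissible in $O$} if:
\begin{itemize}
\item $\gamma$ agrees with a circle of latitude outside a compact subset of $\Int\Delta$, and $\gamma\cap\Delta\subset O$;
\item $c\subset O\cap\Int\Delta$, and the plane spanning $c$ meets $B$.
\end{itemize}

A \emph{move} replaces one of the two curves by a curve $\partial\Omega_k$ of the Key Lemma, with $k$ large. We take $\partial\Omega_k$ to run parallel to $\partial\Omega$, and to be a circle of latitude outside $\Delta$ when $\gamma$ is involved. By Lemma 2.8, we can also take it to be rigid. Suppose that $K$ misses the other curve and that $K\cap\Delta\subset O$, with $\alpha\subset\Int\Delta$. Then the move preserves admissibility. Furthermore, after any finite sequence of moves, we can arrange that a prescribed compact disk in the plane spanning $\gamma$ is approximated as closely as we wish in the new plane.

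\begin{lem}
Let $(\gamma,c)$ be admissible in $O$. Let $\sigma$ be a segment whose initial point is not in $O$ and whose other points lie in $O\cap\Int\Delta$. Then finitely many moves make the pair admissible in $O\setminus\sigma$.
\end{lem}

\begin{proof}
By Sard's theorem, moves of type (a) make both curves transverse to $\sigma$ and disjoint from its terminal point. Take the intersection point nearest to the terminal point, and let $\alpha$ be the part of $\sigma$ between these two points. A move of type (b) along $\alpha$ removes this intersection and creates no new one. Now use induction on the number of intersections.
\end{proof}

\begin{lem}
Let $(\gamma,c)$ be admissible in $Q^\circ$ for a chain $Q$, and let $\epsilon>0$. Then finitely many moves make the pair admissible in $(Q')^\circ$ for a chain $Q'$ whose cells have diameter less than $\epsilon$. The chain $Q'$ consists of consecutive blocks of at least three cells each, the $i$-th block lying in the $i$-th cell of $Q$.
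\end{lem}

\begin{proof}
Mark an interior point of each door; on the end doors, mark the points of $\gamma$. Identify each cell piecewise linearly with the unit square, so that its marked points are $(0,0)$ and $(1,1)$. Divide it into a $k\times k$ grid, with $k\ge3$ odd and so large that the small squares have diameter less than $\epsilon$ in $\SI$. Order the small squares by going up the first column, down the second, and so on. In each door, choose a short open arc about the marked point which contains no other grid vertex.

The \emph{walls} are the following sets:
\begin{itemize}
\item the doors, with the short arcs removed;
\item the interior vertical grid lines, each with the one edge crossed by the ordering removed.
\end{itemize}
The curves already miss the walls in the end doors, and we delete these walls from $Q^\circ$. Each remaining wall is made of polygonal arcs with a free end, attached to $\partial Q$ or to a wall in a door. So these walls can be added one segment at a time, and Lemma 6.1 clears the curves from all of them.

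Let $G$ be the union of the walls and $\partial Q$, without the short arcs in the end doors. Remove from each small square a regular neighborhood of $G$, so thin that it misses the curves. The resulting disks, in the given order, form $Q'$.
\end{proof}

\begin{thm}
There are a Jordan curve $\Gamma\subset\SI$ containing an arc of a round circle and a tame least area plane $\Sigma$ with $\PI\Sigma=\Gamma$ which is not proper.
\end{thm}

\begin{proof}
\textbf{Step 1:} \emph{The induction.}

Let $D_n\subset\BR^2$ be the closed disk of radius $n+1$. We construct chains $Q_n$, pairs $(\gamma_n,c_n)$ admissible in $Q_n^\circ$, and smooth embeddings $f_n:D_n\to P_n$, where $P_n$ spans $\gamma_n$. Let $f_0$ be any embedding into $P_0$. For $n\ge1$ we require:
\begin{enumerate}
\item every path from $0$ to $\partial D_n$ has an image of length greater than $n$;
\item $f_n(\zeta_n)\in B$ for some $\zeta_n\in D_n\setminus D_{n-1}$;
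\item in the Euclidean metric of the ball model, each point of $\gamma_n$ is at distance less than $2^{-n}$ from $f_n(D_n)$.
\end{enumerate}

Suppose that stage $n$ is complete. Apply case (a) of the Key Lemma to $c_n$, on the side containing $\gamma_n$. This gives a rigid curve $c'\subset\Int Q_n$ which separates $c_n$ from $\gamma_n$ and whose spanning plane meets $B$. Since $\Int Q_n$ is connected, it contains an arc $\alpha$ from $\gamma_n$ to $c'$ with interior disjoint from both. Make a move of type (c) with $K=\gamma_n\cup\alpha\cup c'$, keeping $c_n$ as the second curve of the pair. The new plane contains a disk close to $f_n(D_n)$ and, outside that disk, a point of $B$.

Next apply Lemma 6.2 with $\epsilon=2^{-n}$, keeping both of these features. This produces $Q_{n+1}$ and $(\gamma_{n+1},c_{n+1})$. We obtain an embedding $D_n\to P_{n+1}$, as close as we wish to $f_n$ in $C^{n+1}$, whose image omits a point of $P_{n+1}\cap B$. Extend it to an embedding $f_{n+1}$ of $D_{n+1}$ whose image is large enough for (1), (2) and (3).

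Conditions (1)--(3), and the condition of being an embedding, are open in $C^1$. So if the errors decrease fast enough, the $f_n$ converge smoothly on compact sets to a map $f:\BR^2\to\BHH$, and each $f|_{D_n}$ is an embedding satisfying (1)--(3).

\medskip
\noindent\textbf{Step 2:} \emph{The curve.}

Subdivide $[0,1]$ repeatedly, cutting each interval into equal parts in the pattern of the chains. A nested sequence of intervals determines a nested sequence of cells, and hence a point. Adjacent intervals correspond to cells which meet, so this defines a continuous map of $[0,1]$ onto $I=\bigcap Q_n$. Distinct parameters eventually lie in nonadjacent intervals, whose cells are disjoint. So $I$ is an arc.

It meets $\partial\Delta$ only at its endpoints. Their common latitude is the limit of the latitudes of the arcs $\gamma_n\setminus\Delta$. Let $\Gamma$ be the union of $I$ and the part of this circle of latitude outside $\Delta$. It is a Jordan curve. Since $\gamma_n$ meets every cell of $Q_n$, we have $\gamma_n\to\Gamma$ in the Hausdorff metric.

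\medskip
\noindent\textbf{Step 3:} \emph{The plane.}

The surface $\Sigma=f(\BR^2)$ is embedded, and it is complete by (1). Each of its compact subdisks is a smooth limit of disks in the proper least area planes $P_n$. So $\Sigma$ is a least area plane, and it is tame by Lemma 2.3. From $P_n\subset CH(\gamma_n)$ we get $\PI\Sigma\subset\Gamma$, and (3) gives equality. Finally, the points $\zeta_n$ diverge in $\BR^2$ while their images stay in $B$. Hence $\Sigma$ is not proper.
\end{proof}

After a M\"obius transformation, $\Gamma$ is round outside a subarc of arbitrarily small diameter.

\section{Concluding Remarks}

We indicate where the argument of \cite{Co1} is incomplete, using the numbering of its arXiv version. First, its Lemmas 2.3 and 3.1 treat the components of $\Sigma\cap B_r$ as compact disks. For a plane which is not yet known to be proper, this is the assumption of tameness, and it fails for the plane of Theorem 5.4.

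Second, Step 2 of its Key Lemma asserts that certain least area annuli leave every compact set as their two boundary curves approach $\Gamma$. No argument is given for this. Theorem 6.3 shows that the proof cannot be completed from one smooth point, even for tame planes.

We have not characterized the curves for which all least area planes are proper. Rigid curves have this property: by the argument for Lemma 2.4, a tame plane with the same boundary lies between the planes of nearby leaves. For nontame planes, our example comes from a curve chosen to bound two minimizers of different topology. This suggests the following problem.

\medskip
\noindent\textbf{Question:} Let $\Gamma$ be a smooth Jordan curve all of whose properly embedded stable minimal surfaces are planes. Is every least area plane $\Sigma$ with $\PI\Sigma=\Gamma$ tame, and hence proper?

\begin{thebibliography}{CMT}

\bibitem[A1]{A1} M. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. \textbf{69} (1982) 477--494.

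\bibitem[A2]{A2} M. Anderson, \emph{Complete minimal hypersurfaces in hyperbolic $n$-manifolds}, Comment. Math. Helv. \textbf{58} (1983) 264--290.

\bibitem[Ba]{Ba} V. Bangert, \emph{On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989) 95--138.

\bibitem[CGN]{CGN} A. Chambolle, M. Goldman and M. Novaga, \emph{Plane-like minimizers and differentiability of the stable norm}, arXiv:1205.1289.

\bibitem[CM]{CM} T.H. Colding and W.P. Minicozzi, \emph{The Calabi--Yau conjectures for embedded surfaces}, Ann. of Math. \textbf{167} (2008) 211--243.

\bibitem[Co1]{Co1} B. Coskunuzer, \emph{Least area planes in hyperbolic $3$-space are properly embedded}, Indiana Univ. Math. J. \textbf{58} (2009); arXiv:0712.0662.

\bibitem[Co2]{Co2} B. Coskunuzer, \emph{Properly embedded least area planes in Gromov hyperbolic $3$-spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008); arXiv:math/0609099.

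\bibitem[Co3]{Co3} B. Coskunuzer, \emph{Number of least area planes in Gromov hyperbolic $3$-spaces}, Proc. Amer. Math. Soc. \textbf{138} (2010); arXiv:0805.1978.

\bibitem[Co4]{Co4} B. Coskunuzer, \emph{Non-properly embedded minimal planes in hyperbolic $3$-space}, arXiv:1101.3843.

\bibitem[CMT]{CMT} B. Coskunuzer, W.H. Meeks and G. Tinaglia, \emph{Non-properly embedded $H$-planes in $\mathbb H^3$}, arXiv:1503.04641.

\bibitem[Di]{Di} P. Dippolito, \emph{Codimension one foliations of closed manifolds}, Ann. of Math. \textbf{107} (1978) 403--453.

\bibitem[Ga1]{Ga1} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983) 445--503.

\bibitem[Ga2]{Ga2} D. Gabai, \emph{On the geometric and topological rigidity of hyperbolic $3$-manifolds}, J. Amer. Math. Soc. \textbf{10} (1997) 37--74.

\bibitem[Ha]{Ha} J. Hass, \emph{Intersections of least area surfaces}, Pacific J. Math. \textbf{152} (1992) 119--123.

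\bibitem[HLS]{HLS} Z. Huang, B. Lowe and A. Seppi, \emph{Uniqueness and non-uniqueness for the asymptotic Plateau problem in hyperbolic space}, arXiv:2309.00599.

\bibitem[MW]{MW} F. Mart\'{\i}n and B. White, \emph{Properly embedded, area-minimizing surfaces in hyperbolic $3$-space}, arXiv:1302.5159.

\bibitem[MY]{MY} W. Meeks and S.T. Yau, \emph{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology \textbf{21} (1982) 409--442.

\bibitem[Os]{Os} W.F. Osgood, \emph{A Jordan curve of positive area}, Trans. Amer. Math. Soc. \textbf{4} (1903) 107--112.

\bibitem[Po]{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[RST]{RST} H. Rosenberg, R. Souam and E. Toubiana, \emph{General curvature estimates for stable $H$-surfaces in $3$-manifolds and applications}, J. Differential Geom. \textbf{84} (2010) 623--648.

\bibitem[Si]{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

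\bibitem[So]{So} T. Soma, \emph{Existence of least area planes in hyperbolic $3$-space with co-compact metric}, Topology \textbf{43} (2004) 705--716.

\end{thebibliography}

\end{document}
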